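\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title[Bilinear maximal functions and the Kakeya conjecture]{Bilinear maximal functions over degenerate surfaces and the Kakeya conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exponents for which the bilinear maximal function over a degenerate surface maps $L^p\times L^q$ to $L^r$. First, we show that this problem contains the Kakeya problem. For each $k\ge2$ we give an explicit compact piece of a polynomial hypersurface in $\R^{3k+3}\times\R^{3k+3}$ whose maximal function can be bounded only if $q>k$. We prove that it is bounded for all $p>1$, $q>k$ if and only if the Kakeya maximal conjecture holds in $\R^k$. Secondly, we determine, up to the boundary, the range of the multiparameter multilinear maximal function over every real analytic surface, of any codimension, which is radial in each variable. For functions on the line no symmetry is needed.
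\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\Sigma\subset\R^d$ be a compact smooth hypersurface with surface measure $\sigma$, and consider
\[
M_\Sigma f(x)=\sup_{t>0}\Big|\int_\Sigma f(x-ty)\,d\sigma(y)\Big|.
\]
For the sphere we denote this operator by $\mathcal M_s$. Its range of boundedness is $p>d/(d-1)$, by the theorems of Stein \cite{Stein} and Bourgain \cite{Bourgain}. When the curvature of $\Sigma$ vanishes, the range is expected to reflect the contact of $\Sigma$ with hyperplanes. Iosevich and Sawyer \cite{IS} observed that an $L^p$ bound forces $\operatorname{dist}(\cdot,H)^{-1/p}$ to be integrable on $\Sigma$ for every hyperplane $H$ missing the origin. For $p>2$, this condition determines the critical exponent for finite type curves in the plane \cite{Iosevich} and for transversal finite type surfaces in $\R^3$ \cite{IKM}. See \cite{Oh,LLOO} for recent progress in higher dimensions and \cite{GOS} for nondegenerate curves.

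\subsection*{Bilinear maximal functions}
For a compact surface $S\subset\R^n\times\R^n$ we set
\[
\mathfrak M^S(f,g)(x)=\sup_{t>0}\Big|\int_S f(x-ty)g(x-tz)\,d\sigma(y,z)\Big|.
\]
One would like to know for which $p,q$ the inequality
\begin{equation}\label{main}
\|\mathfrak M^S(f,g)\|_{L^r(\R^n)}\le C\|f\|_{L^p(\R^n)}\|g\|_{L^q(\R^n)},\qquad \frac1r=\frac1p+\frac1q,
\end{equation}
is valid. The case of the sphere was introduced in \cite{GGIPS} and settled for $n\ge2$ by Jeong and Lee \cite{JL}. See \cite{Dosidis} for its multilinear version and \cite{CZ,DR} for $n=1$. An $L^2\times L^2\to L^1$ bound for hypersurfaces with sufficiently many nonzero principal curvatures was obtained in \cite{CGHHS}.

Lee and Shuin \cite{LS} took up the problem for degenerate surfaces. They found the sharp range, up to the boundary, for the surfaces $|y|^{a_1}+|z|^{a_2}=1$, and the exact range for plane curves of finite type. Their estimates allow a separate dilation parameter for each function. They also obtained partial multilinear results. In all these works the necessary conditions come from balls and other elementary examples, and one might hope for a criterion of that kind valid for all hypersurfaces.

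\subsection*{Degenerate hypersurfaces and the Kakeya conjecture}
Our main result shows what such a criterion would entail. For $h:\R^k\to\R$ and $e\in\mathbb S^{k-1}$, let $h^*_\delta(e)$ be the supremum of the averages of $|h|$ over tubes of length $1$, radius $\delta$ and direction $e$. The Kakeya maximal conjecture in $\R^k$ asserts that
\begin{equation}\label{K}
\|h^*_\delta\|_{L^k(\mathbb S^{k-1})}\le C_\epsilon\delta^{-\epsilon}\|h\|_{L^k(\R^k)}\qquad\text{for all }\epsilon>0,\ 0<\delta<1.
\end{equation}

Let $k\ge2$ and $n=3k+3$. We write points of $\R^n$ as
\[
x=(x',x'',x''',x_n)\in\R^k\times\R^k\times\R^{k+2}\times\R,
\]
and points of $\R^k$ as $\xi=(\xi_1,\bar\xi)\in\R\times\R^{k-1}$. Put
\[
Q(y,z)=|\bar y'|^2+|y''_1\bar z'-(z'_1-y'_1)\bar y''|^2+|z''|^2+|z'''|^2 .
\]
Let $\Omega\subset\R^{2n-1}$ be the box in the variables $(y,z',z'',z''')$ on which $y''_1,z'_1\in[2,4]$ and all other coordinates lie in $[-1,1]$. We consider the hypersurface
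\[
S_k=\big\{(y,z)\in\Omega\times\R:\ z_n=1+Q(y,z)^{2k^2}\big\}\subset\R^n\times\R^n .
\]

\begin{thm}\label{thm1}
Let $k\ge2$ and $S=S_k$. The estimate \eqref{main} fails whenever $q\le k$. Moreover, the following are equivalent.
\begin{itemize}
\item[$(i)$] The estimate \eqref{main} holds for all $1<p\le\infty$ and $k<q\le\infty$.
\item[$(ii)$] The Kakeya maximal conjecture \eqref{K} holds in $\R^k$.
\end{itemize}
\end{thm}

The condition $q>k$ is the Iosevich--Sawyer condition for the hyperplane $\{z_n=1\}$. Thus, for $p>1$, this elementary obstruction is the only one precisely when \eqref{K} is true. In particular, finding the range of \eqref{main} for polynomial hypersurfaces, even up to the boundary, would decide the Kakeya maximal conjecture in every dimension.

The estimate \eqref{K} is due to C\'ordoba \cite{Cordoba} for $k=2$. For $k=3$ the Kakeya set conjecture was proved by Wang and Zahl \cite{WZ}, and \eqref{K} is the result of the recent preprint \cite{OpenAI}. With these inputs Theorem \ref{thm1} gives the exact range for $S_2$ and $S_3$ when $p>1$. As far as we know, \eqref{K} is open for $k\ge4$.

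The surface $S_k$ has high order contact with $\{z_n=1\}$ along the submanifold $\{Q=0\}$, which is ruled by lines. A function $g$ which is thin in the last variable concentrates the average near this submanifold, and a function $f\in L^1$ can then select one line for each $x$. This gives $(i)\Rightarrow(ii)$. In the other direction, the lines selected by a general $f$ need not have separated directions or separated base points in any fixed hyperplane. We get around this by viewing them as a generic projection of lines in $\R^{k+1}$, and by combining \eqref{K} at all scales with Kaufman's energy argument \cite{Kaufman}. A relation between multilinear bounds with $r<1$ and the arithmetic approach to the Kakeya problem was found by Christ \cite{Christ} for trilinear averages along a segment. We know of no earlier equivalence for maximal averages over a hypersurface.

\begin{rem}\label{rem1}
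The proof gives \eqref{main} for $S_k$ unconditionally when $p>1$, $q>k$ and $r\ge1$. So the Kakeya problem enters only for $r<1$, and Theorem \ref{thm1} says nothing about the difficulty of the linear problem. The implication $(i)\Rightarrow(ii)$ uses only dilations $t\in[1,2]$.
\end{rem}

\subsection*{Multilinear maximal functions associated to radial surfaces}
The surfaces $|y|^{a_1}+|z|^{a_2}=1$ are radial in each variable. Our second result shows that under this symmetry elementary examples do suffice for the multiparameter operator, however degenerate the surface is.

Let $m\ge2$. Take a connected real analytic submanifold of $(\R^n)^m$, of any positive dimension, on which none of the vectors $y^1,\dots,y^m\in\R^n$ vanishes identically. Let $S$ be a compact semianalytic subset of it with positive surface measure $\sigma$. If $n\ge2$, we assume that $S$ and $\sigma$ are invariant under $O(n)^m$, and put $\rho_i(y)=|y^i|$. If $n=1$, we assume no symmetry and put $\rho_i(y)=y^i$. As in \cite{LS}, define
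\[
\mathfrak M^S_m(\mathbf f)(x)=\sup_{t_1,\dots,t_m>0}\Big|\int_S\prod_{i=1}^m f_i(x-t_iy^i)\,d\sigma(y)\Big|.
\]
Let $\mathcal P(S)$ be the set of $(x_1,\dots,x_m)\in[0,\infty)^m$ for which there is a constant $C$ such that
\begin{equation}\label{test}
\sigma\big\{y\in S:|\rho_i(y)/c_i-1|\le\delta_i,\ 1\le i\le m\big\}\le C\prod_{i=1}^m\delta_i^{(nx_i-n+1)_+}
\end{equation}
for all $c_i\ne0$ and $0<\delta_i\le1$.

\begin{thm}\label{thm2}
Let $n\ge1$, $1\le p_1,\dots,p_m\le\infty$ and $1/r=\sum_i1/p_i$. The estimate
\begin{equation}\label{multi}
\|\mathfrak M^S_m(\mathbf f)\|_{L^r(\R^n)}\le C\prod_{i=1}^m\|f_i\|_{L^{p_i}(\R^n)}
\end{equation}
holds if $(1/p_1,\dots,1/p_m)$ lies in the interior of $\mathcal P(S)$ relative to $[0,\infty)^m$. It fails if this point is not in $\mathcal P(S)$.
\end{thm}

For example, take $n=1$ and the curve $(s,1+(s-1)^l)$ near $s=1$. The supremum over $c$ of the left side of \eqref{test} is comparable to $\min(\delta_1,\delta_2^{1/l})$, and we recover the condition $1/p_1+l/p_2<1$ of \cite{LS}. The proof also applies to the multilinear surfaces of \cite{LS} with arbitrary real exponents $a_j\ge1$ (Remark \ref{rem2}). We do not decide the boundary points of $\mathcal P(S)$. The main step is a rearrangement inequality, Lemma \ref{box}, which reduces arbitrary product sets to products of intervals.

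\subsection*{Notations}
All input functions are taken to be nonnegative. We write $A\lesssim B$ for $A\le CB$, where $C$ may depend on the surface and the exponents. The parameter $\delta>0$ is always bounded by such a constant, and $A\lessapprox B$ means that $A\le C_\epsilon\delta^{-\epsilon}B$ for every $\epsilon>0$. In any dimension, $M$ is the Hardy--Littlewood maximal operator and $\phi_\delta=|B(0,\delta)|^{-1}\chi_{B(0,\delta)}$. The dual exponents of $p$ and $k$ are $p'$ and $k'$. In bilinear estimates $1/r=1/p+1/q$.

\subsection*{Organization of the paper}
Section \ref{sec2} proves Theorem \ref{thm1}, with the upper bound first and the examples afterwards. Section \ref{sec3} does the same for Theorem \ref{thm2}. The two sections are independent.

\section{Proof of Theorem \ref{thm1}}\label{sec2}

Surface measure on $S_k$ is comparable to Lebesgue measure on $\Omega$. Hence $\mathfrak M^{S_k}$ is comparable to $\sup_{t>0}\cA_t$, where
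\[
\cA_t(f,g)(x)=\int_\Omega f(x-ty)g(x-tz)\,dy\,dz'dz''dz''',\qquad z_n=1+Q^{2k^2}.
\]
On $\Omega$ we use the coordinates $s,\lambda\in\R$, $u,v\in\R^{k-1}$ and $\theta\in\R^k$ given by
\begin{equation}\label{coord}
y'=(s,u),\qquad y''=\theta,\qquad z'=se_1+\lambda\theta+(0,v).
\end{equation}
The map $(\lambda,v)\mapsto z'$ has Jacobian $\theta_1\in[2,4]$. We have $\lambda\in J_0:=[1/4,5/2]$ and
\begin{equation}\label{Q}
Q=|u|^2+\theta_1^2|v|^2+|z''|^2+|z'''|^2 .
\end{equation}
Note that $(u,v,z'',z''')$ has $4k$ coordinates.

We first restate \eqref{K} by means of a projective transformation, as in \cite{Tao}. Fix $R>0$ and a compact interval $J\subset(0,\infty)$ with $1$ in its interior. For $h$ on $\R^{k-1}\times\R$ let
\[
N_\delta h(a)=\sup_{|w|\le R}\int_J(h*\phi_\delta)(a+\lambda w,\lambda)\,d\lambda,\qquad a\in\R^{k-1}.
\]

\begin{lemma}\label{nik}
For each choice of $R$ and $J$, \eqref{K} is equivalent to
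\[
\|N_\delta h\|_{L^k(B(0,R))}\lessapprox\|h\|_k .
\]
\end{lemma}

\begin{proof}
Only small $\delta$ matter. The involution $\iota(\xi,\lambda)=(\xi/\lambda,1/\lambda)$ is bi-Lipschitz on compact subsets of $\{\lambda>0\}$. It maps the segment $\{(a+\lambda w,\lambda):\lambda\in J\}$ onto $\{(w+\tau a,\tau):1/\tau\in J\}$, which has direction $e_a=(a,1)/|(a,1)|$. Restricting $h$ to a fixed compact set, we get $N_\delta h(a)\lesssim(h\circ\iota)^*_{C\delta}(e_a)$ for $|a|\le R$. This gives one implication.

Conversely, suppose that $h$ is supported in a small ball about $(0,1)$ and that $|a|$ is small. A tube of direction $e_a$ which meets this ball has its axis on a line $\{(w+\tau a,\tau)\}$ with $|w|\le R$. Hence $h^*_\delta(e_a)\lesssim N_{C\delta}(h\circ\iota)(a)$. By translations and finitely many rotations we obtain \eqref{K} for functions supported in a cube of a fixed small side. Tile $\R^k$ by such cubes $I$. Each tube meets $O(1)$ of them, so $(h^*_\delta)^k\lesssim\sum_I((h\chi_I)^*_\delta)^k$, and \eqref{K} follows.
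\end{proof}

\subsection{A model operator}
Let $\Theta=[2,8]\times[-2,2]^{k-1}$. For functions on $\R^k\times\R^k$ define
\[
\cB(F,G)(x',x'')=\int_{-2}^2\int_\Theta\int_{J_0}F(x'-se_1,x''-\theta)\,G(x'-se_1-\lambda\theta,x'')\,d\lambda\,d\theta\,ds
\]
and $\cB_\delta(F,G)=\cB(F*\phi_\delta,G*\phi_\delta)$.

\begin{prop}\label{single}
Suppose that \eqref{K} holds. Then, for $1\le p\le\infty$ and $k\le q\le\infty$,
\[
\|\cB_\delta(F,G)\|_r\lessapprox\|F\|_p\|G\|_q .
\]
\end{prop}

\begin{proof}
If $r\ge1$, this follows from Minkowski's and H\"older's inequalities, without \eqref{K}. Since $\cB_\delta$ is given by a positive measure, we have
\[
\cB_\delta(F_0^{1-\vartheta}F_1^\vartheta,G_0^{1-\vartheta}G_1^\vartheta)\le\cB_\delta(F_0,G_0)^{1-\vartheta}\cB_\delta(F_1,G_1)^\vartheta,\qquad 0<\vartheta<1 .
\]
So the set of $(1/p,1/q)$ for which the estimate holds is convex. It remains to treat $p=1$, $q=k$, $r=k/(k+1)$.

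The values of $\cB_\delta(F,G)$ on a unit cube depend only on $F$ and $G$ in a bounded neighborhood of that cube. By translation invariance and H\"older's inequality for sums, it is enough to estimate the $L^r([0,1]^{2k})$ norm when $F$ and $G$ are supported in a fixed ball. We absorb into $F$ its convolution with $\phi_\delta$. Likewise, dominating $\phi_\delta$ by a constant times a tensor product, we absorb into $G$ the average in its second variable. Thus we must estimate $\cB(F,G_\delta)$, where $G_\delta(\cdot,U)=G(\cdot,U)*\phi_\delta$.

\smallskip
\noindent\emph{Step 1: reduction to a projection estimate.}
Write $x'=(x_1,a)$ and $x''=U$, and substitute $b=x_1-s$, $W=U-\theta$. Let $m(a)=\iint F(b,a,W)\,db\,dW$. Let $\pi_a$ be the probability measure $m(a)^{-1}F(b,a,W)\,db\,dW$, with $\pi_a=0$ if $m(a)=0$. Then $\cB(F,G_\delta)(x',x'')\le m(a)\mathcal L(a,U)$, where
\[
\mathcal L(a,U)=\int\!\!\int_{J_0}G_\delta\big((b,a)+\lambda W-\lambda U,\,U\big)\,d\lambda\,d\pi_a(b,W).
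\]
Since $r<1$, Jensen's inequality in $U$ and H\"older's inequality in $a$ give
\[
\|\cB(F,G_\delta)\|_{L^r([0,1]^{2k})}\le\|F\|_1\,\Big\|\int_{[0,1]^k}\mathcal L(\cdot,U)\,dU\Big\|_{L^k([0,1]^{k-1})}.
\]
We estimate the last norm by pairing with a function $h\ge0$ on $[0,1]^{k-1}$ such that $\|h\|_{k'}=1$. Let $\nu$ be the image of the measure $h(a)\,d\lambda\,d\pi_a(b,W)\,da$ under the map
\[
(b,a,W,\lambda)\mapsto\big((b,a)+\lambda W,\lambda\big)\in\R^{k+1}.
\]
It has mass $O(1)$ and is supported in a fixed ball. Let $\Pi_U(\xi,\lambda)=\xi-\lambda U$. The pairing equals $\iint G\,\Psi$, where
\[
\Psi(\xi,U)=\int\phi_\delta(\xi-\Pi_U\zeta)\,d\nu(\zeta),\qquad(\xi,U)\in\R^k\times[0,1]^k .
\]
So it suffices to prove that $\|\Psi\|_{k'}\lessapprox1$.

\smallskip
\noindent\emph{Step 2: the density of $\nu$.}
Let $\bar\zeta\in\R^k$ denote $\zeta\in\R^{k+1}$ with its first coordinate deleted, and let $\bar\nu$ be the corresponding image of $\nu$. The point $((b,a)+\lambda W,\lambda)$ is sent to $(a+\lambda\bar W,\lambda)$. Let $\delta\le\varrho\lesssim1$. By Lemma \ref{nik} with $J=J_0$ and $R$ large, for every $\varphi\ge0$ we have
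\[
\int\varphi\,(\bar\nu*\phi_\varrho)=\int\varphi*\phi_\varrho\,d\bar\nu\le\int N_\varrho\varphi(a)\,h(a)\,da\lessapprox\|\varphi\|_k .
\]
Therefore $\|\bar\nu*\phi_\varrho\|_{k'}\lessapprox1$. Next, observe that
\[
\varrho^{-k}\nu(B(\zeta,\varrho))\lesssim\bar\nu*\phi_{2\varrho}(\xi)\qquad\text{for all }\xi\in B(\bar\zeta,\varrho).
\]
Raising this to the power $k'-1$, averaging in $\xi$ and integrating in $\zeta$, we get
\[
\int\big(\varrho^{-k}\nu(B(\zeta,\varrho))\big)^{k'-1}d\nu(\zeta)\lesssim\int(\bar\nu*\phi_{2\varrho})^{k'-1}(\bar\nu*\phi_\varrho)\lessapprox1 .
\]
Set $D(\zeta)=\sup_{\varrho\ge\delta}\varrho^{-k}\nu(B(\zeta,\varrho))$. The radii $\varrho\gtrsim1$ contribute $O(1)$ to this supremum. Summing over the remaining dyadic radii yields
\begin{equation}\label{density}
\int D^{k'-1}d\nu\lessapprox1 .
\end{equation}

\smallskip
\noindent\emph{Step 3: averaging over the projections.}
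Let $\nu_0$ be the restriction of $\nu$ to $\{D\le1\}$. For $j\ge1$ let $\nu_j$ be its restriction to $\{2^{j-1}<D\le2^j\}$. Since $D\lesssim\delta^{-k}$, the number of nonzero pieces is $\lessapprox1$. Let $|\nu_j|$ be the mass of $\nu_j$, and define $\Psi_j$ as $\Psi$ with $\nu_j$ in place of $\nu$. Clearly $\|\Psi_j\|_1=|\nu_j|$. For $\zeta=(\xi,\lambda)\in\R^{k+1}$ we have
\[
\big|\{U\in[0,1]^k:|\Pi_U\zeta|\le2\delta\}\big|\lesssim\delta^k(\delta+|\zeta|)^{-k}.
\]
Indeed, if this set is nonempty and $|\zeta|\ge4\delta$, then $|\lambda|\gtrsim|\zeta|$, and the set lies in a ball of radius $2\delta/|\lambda|$. Expanding the square and decomposing $|\zeta-\tilde\zeta|$ dyadically, we obtain
\[
\|\Psi_j\|_2^2\lesssim\iint(\delta+|\zeta-\tilde\zeta|)^{-k}\,d\nu(\tilde\zeta)\,d\nu_j(\zeta)\lessapprox2^j|\nu_j| .
\]
Since $1<k'\le2$, H\"older's inequality and \eqref{density} give
\[
\|\Psi_j\|_{k'}^{k'}\le\|\Psi_j\|_1^{2-k'}\|\Psi_j\|_2^{2(k'-1)}\lessapprox2^{j(k'-1)}|\nu_j|\lessapprox1 .
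\]
Summation in $j$ finishes the proof.
\end{proof}

We now pass to all scales. For $j\in\mathbb Z$ and $X\in\R^{2k}$ let
\[
\cB^j_\delta(F,G)(X)=\cB_\delta\big(F(2^j\cdot),G(2^j\cdot)\big)(2^{-j}X).
\]

\begin{prop}\label{global}
Suppose that \eqref{K} holds. Then, for $1<p\le\infty$ and $k\le q\le\infty$,
\[
\big\|\sup_j\cB^j_\delta(F,G)\big\|_r\lessapprox\|F\|_p\|G\|_q .
\]
\end{prop}

\begin{proof}
Assume first that $p,q<\infty$. Let $\mathbb E_j$ denote averaging over dyadic cubes of side $2^j$, and let $l$ be the least positive integer with $2^{-l}\le\delta$. Put
\[
F_j=(\mathbb E_{j-l}F)\,\chi_{\{\mathbb E_{j-l}F>2\mathbb E_jF\}} .
\]
By strict convexity, $A^p-B^p-pB^{p-1}(A-B)\ge c_pA^p\chi_{\{A>2B\}}$ for $A,B\ge0$, with $c_p>0$. Take $A=\mathbb E_{j-l}F$ and $B=\mathbb E_jF$, and integrate. The term $B^{p-1}(A-B)$ has integral zero, so
\[
c_p\|F_j\|_p^p\le\|\mathbb E_{j-l}F\|_p^p-\|\mathbb E_jF\|_p^p .
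\]
Define $G_j$ in the same way. The sums telescope, and we get
\begin{equation}\label{tele}
\sum_j\|F_j\|_p^p\lesssim l\,\|F\|_p^p,\qquad\sum_j\|G_j\|_q^q\lesssim l\,\|G\|_q^q .
\end{equation}

We have $F*\phi_{2^j\delta}\lesssim(\mathbb E_{j-l}F)*\phi_{C2^j\delta}$ and $\mathbb E_{j-l}F\le2\mathbb E_jF+F_j$. Moreover $\mathbb E_jF\lesssim MF(X)$ at all points within distance $O(2^j)$ of $X$. The same holds for $G$. Consequently
\[
\cB^j_\delta(F,G)\lesssim MF\,MG+MF\,\cB^j_{C\delta}(1,G_j)+MG\,\cB^j_{C\delta}(F_j,1)+\cB^j_{C\delta}(F_j,G_j).
\]
By Minkowski's inequality, $\|\sup_j\cB^j_{C\delta}(1,G_j)\|_q^q\lesssim\sum_j\|G_j\|_q^q$, and similarly for $F_j$. So the first three terms are controlled by H\"older's inequality, the maximal theorem and \eqref{tele}. For the last term, Proposition \ref{single} and scaling give
\[
\big\|\sup_j\cB^j_{C\delta}(F_j,G_j)\big\|_r^r\lessapprox\sum_j\|F_j\|_p^r\|G_j\|_q^r\le\Big(\sum_j\|F_j\|_p^p\Big)^{r/p}\Big(\sum_j\|G_j\|_q^q\Big)^{r/q},
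\]
and \eqref{tele} applies again. If $p=\infty$, take $F_j=0$ and replace $MF$ by $\|F\|_\infty$. The case $q=\infty$ is handled in the same way.
\end{proof}

\subsection{Proof of $(ii)\Rightarrow(i)$}
The last $k+3$ variables are treated by a linear estimate for a curved surface at distance $L$ from the origin. The factor $L^{1/q}$ below is familiar from \cite{Iosevich,IKM}. Fix a nonnegative $\psi\in C_c^\infty((1/8,2))$ which equals $1$ on $[1/4,1]$. For $h$ on $\R^{k+2}\times\R$ and $L\ge0$ define
\[
\mathcal G_Lh(\xi)=\sup_{t>0,\ 0\le\tau\le1}\Big|\int_{\R^{k+2}}h\Big(\xi-t\big(\omega,L+(\tau+|\omega|^2)^{2k^2}\big)\Big)\psi(\tau+|\omega|^2)\,d\omega\Big| .
\]

\begin{lemma}\label{linear}
For $2\le q\le\infty$ we have $\|\mathcal G_Lh\|_q\lesssim(1+L)^{1/q}\|h\|_q$.
\end{lemma}

\begin{proof}
By interpolation with the trivial $L^\infty$ bound we may take $q=2$. For $t\in[2^j,2^{j+1}]$, the frequencies of $h$ of size at most $2^{-j}(1+L)^{-1}$ contribute $O(Mh)$. Decompose the rest into smooth pieces of frequency $\sim2^{l-j}$, where $2^l\gtrsim(1+L)^{-1}$.

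Consider $j=0$. On the support of the amplitude, the Hessian of $\omega\mapsto(\tau+|\omega|^2)^{2k^2}$ is positive definite, uniformly in $\tau$. By stationary phase, the multiplier of the average is $O((1+2^l)^{-(k+2)/2})$ at frequencies $\sim2^l$. Its derivatives $\partial_t$, $\partial_\tau$ and $\partial_t\partial_\tau$ satisfy the same bound multiplied by $A$, $B$ and $AB$, where $A=(1+L)2^l\gtrsim1$ and $B=1+2^l$. On $[1,2]\times[0,1]$ we have the Sobolev inequality
\[
\sup|H|^2\lesssim AB\sum_{i,i'\in\{0,1\}}\big\|A^{-i}B^{-i'}\partial_t^i\partial_\tau^{i'}H\big\|_2^2 .
\]
By Plancherel's theorem, the supremum over $t\in[1,2]$ and $\tau$ has $L^2$ operator norm $\lesssim(1+L)^{1/2}2^{l/2}(1+2^l)^{-(k+1)/2}$ on this piece. Scaling gives the same bound for each $j$. For fixed $l$ we sum the squares over $j$ by orthogonality. The resulting bounds are summable in $l$.
\end{proof}

Assume \eqref{K}, and let $p>1$ and $q>k$. For dyadic $\delta\lesssim1$, let $\cA^\delta_t$ be the part of $\cA_t$ where $\delta^2/4<Q\le\delta^2$. The set $\{Q=0\}$ is null, so $\cA_t=\sum_\delta\cA_t^\delta$. Let $F$ be the Hardy--Littlewood maximal function of $f$ in the variables $(x''',x_n)$, and put
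\[
G(x)=\sup_{t>0,\ 0\le\tau\le1}\int g\big(x',x'',x'''-t\delta\omega,\,x_n-t-t\delta^{4k^2}(\tau+|\omega|^2)^{2k^2}\big)\psi(\tau+|\omega|^2)\,d\omega .
\]
We rescale $x'''$ by $\delta$ and $x_n$ by $\delta^{4k^2}$, and apply Lemma \ref{linear} with $L=\delta^{-4k^2}$. This gives
\begin{equation}\label{FG}
\|F\|_p\lesssim\|f\|_p,\qquad\|G\|_q\lesssim\delta^{-4k^2/q}\|g\|_q .
\end{equation}

Fix $(x''',x_n)$ and regard $F$ and $G$ as functions of $X=(x',x'')$. We claim that
\begin{equation}\label{dom}
\cA^\delta_t(f,g)(x)\lesssim\delta^{4k}\,\cB^j_{4\delta}(F,G)(X),\qquad2^j\le t\le2^{j+1}.
\end{equation}
By scaling we may take $j=0$. In $\cA_t^\delta$ we first integrate in $(y''',y_n)$, on which $z$ does not depend. Then we integrate in $z'''=\delta\omega$, with $\tau=\delta^{-2}(Q-|z'''|^2)\in[0,1]$. The remaining variables are $Y=t(y',y'')$ and $Z=t(z',z'')$. By \eqref{coord} and \eqref{Q}, the point $(Y,Z)$ lies in the $2\delta$-neighborhood $V_{2\delta}$ of
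\[
V=\big\{\big((se_1,\theta),(se_1+\lambda\theta,0)\big):|s|\le2,\ \theta\in\Theta,\ \lambda\in J_0\big\}.
\]
Thus
\[
\cA^\delta_t(f,g)(x)\lesssim\delta^{k+2}\iint_{V_{2\delta}}F(X-Y)G(X-Z)\,dY\,dZ .
\]
The parametrization of $V$ is Lipschitz. So, for each point of $V_{2\delta}$, the parameters $(s,\theta,\lambda)$ whose image is within $4\delta$ of that point have measure $\gtrsim\delta^{k+2}$. The kernel of $\cB_{4\delta}$ is therefore $\gtrsim\delta^{k+2-4k}$ on $V_{2\delta}$, which proves \eqref{dom}.

We now apply Proposition \ref{global} in $X$, H\"older's inequality in $(x''',x_n)$, and \eqref{FG}. The result is
\[
\big\|\sup_{t>0}\cA^\delta_t(f,g)\big\|_r\lessapprox\delta^{4k(1-k/q)}\|f\|_p\|g\|_q .
\]
Since $q>k$, the $\min(1,r)$-th powers of these bounds are summable over dyadic $\delta$. This proves $(i)$. When $r\ge1$ we have not used \eqref{K}, as was stated in Remark \ref{rem1}.

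\subsection{Necessity of $q>k$}
Let $q\le k$. Take $f=\chi_{(-10,10)^n}$ and
\[
g(x)=|x_n|^{-1/k}\big(\log(1/|x_n|)\big)^{-1}\chi_{\{|x_n|<1/2\}}\,f(x).
\]
Then $g\in L^q$. Let $x\in[0,1]^{n-1}\times[1,2]$ and $t=x_n$, so that $x_n-tz_n=-tQ^{2k^2}$. Using polar coordinates in the $4k$ variables of \eqref{Q}, we get
\[
\cA_t(f,g)(x)\gtrsim\int_0^c\varrho^{-4k}\big(\log(1/\varrho)\big)^{-1}\varrho^{4k-1}\,d\varrho=\infty .
\]
Hence \eqref{main} fails.

\subsection{Proof of $(i)\Rightarrow(ii)$}
Let $c=1/100$. We use Lemma \ref{nik} with $R=c$ and $J=[1-c,1+c]$, and we may assume that $\delta$ is small. Given $h$ and $\alpha>0$, let $E=\{a\in B(0,c):N_\delta h(a)>\alpha\}$, which we may suppose nonempty. Let $A$ be a maximal $\delta$-separated subset of $E$ and put $\mu=\delta^{k-1}\#A$. Then $|E|\lesssim\mu\lesssim1$. For each $a\in A$ choose $w_a$ with $|w_a|\le c$ and
\begin{equation}\label{choice}
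\int_J(h*\phi_\delta)(a+\lambda w_a,\lambda)\,d\lambda>\alpha .
\end{equation}

Let $f$ be the characteristic function of
\[
\bigcup_{a\in A}B\big(((0,a),(0,w_a)),\,6\delta\big)\times(-4,4)^{k+3}\subset\R^{2k}\times\R^{k+3}.
\]
For $\xi,U\in\R^k$ with $U_1\neq0$ let $\Lambda(\xi,U)=(\bar\xi-\xi_1\bar U/U_1,\,-\xi_1/U_1)$. This map is linear in $\xi$, with determinant $\pm1/U_1$, and
\begin{equation}\label{Lambda}
\Lambda\big((0,a+\lambda w)-\lambda U,\,U\big)=(a+\lambda w,\lambda).
\end{equation}
With a large constant $C_1$, define $g(x)=(h*\phi_{C_1\delta})(\Lambda(x',x''))$ if
\[
|x''-3e_1|<1,\qquad|x'''|<4,\qquad|x_n|<C_1\delta^{4k^2},
\]
and $g(x)=0$ otherwise. Using Young's inequality for $g$, we have
\begin{equation}\label{norms}
\|f\|_p\lesssim(\delta^{k+1}\mu)^{1/p},\qquad\|g\|_q\lesssim\delta^{4k^2/q}\,\delta^{-(1-k/q)}\|h\|_k .
\end{equation}

Consider the points $x$ which satisfy, for some $a\in A$,
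\[
|x'_1|\le c,\quad|\bar x'-a|<\delta/2,\quad|x''-3e_1|\le c,\quad|x'''|\le1,\quad1\le x_n\le1+c .
\]
They form a set of measure comparable to $\mu$. For such $x$ take $t=x_n$. In the coordinates \eqref{coord}, restrict the integral $\cA_t(f,g)(x)$ to $\lambda\in J$ and
\[
|x'_1-ts|\le\delta,\qquad|x''-t\theta-(0,w_a)|\le\delta,\qquad|u|,|v|,|z''|,|z'''|\le\delta .
\]
The variables $(y''',y_n)$ range over $[-1,1]^{k+3}$. This region lies in $\Omega$, and for fixed $\lambda$ it has measure comparable to $\delta^{5k+1}$. On it we have $f(x-ty)=1$ and
\[
x'-tz'=(0,a+\lambda w_a)-\lambda x''+O(\delta),\quad x''-tz''=x''+O(\delta),\quad x_n-tz_n=O(\delta^{4k^2}).
\]
By \eqref{Lambda}, if $C_1$ is large enough then $g(x-tz)\gtrsim(h*\phi_\delta)(a+\lambda w_a,\lambda)$. So \eqref{choice} gives $\cA_t(f,g)(x)\gtrsim\delta^{5k+1}\alpha$.

Inserting this and \eqref{norms} into \eqref{main}, we find that
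\[
\alpha|E|^{1/k}\lesssim\alpha\mu^{1/q}\lesssim\delta^{-(k+1)/p'-(4k+1)(1-k/q)}\|h\|_k .
\]
By $(i)$ we may take $p$ arbitrarily close to $1$ and $q$ arbitrarily close to $k$. Hence $\alpha|E|^{1/k}\lessapprox\|h\|_k$ for every $\alpha$. Now $N_\delta h\lesssim\delta^{-1}\|h\|_k$, and the values below $\|h\|_k$ are harmless on $B(0,c)$. Summing over the dyadic $\alpha$ in between, we obtain $\|N_\delta h\|_{L^k(B(0,c))}\lessapprox\|h\|_k$. Lemma \ref{nik} gives \eqref{K}, and the proof of Theorem \ref{thm1} is complete. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec3}

\subsection{Product sets and products of intervals}
We call a set or a map \emph{definable} if it is globally subanalytic. We use the following standard facts, for which see \cite{DM}. Definability is preserved by Boolean operations, projections and differentiation. A definable set is a finite union of definable $C^1$ cells, and the boundary of a definable subset of $\R^d$ has dimension less than $d$. A definable surjection has a definable section. A definable function of one variable is piecewise $C^1$ and monotone. Finally, the numbers of cells and pieces in these statements are bounded when the data vary in a definable family.

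The constants in the next three lemmas are uniform when the definable data vary in such a family. Every auxiliary definable set in the proofs then varies in a definable family as well. This kind of uniformity was applied to oscillatory integrals in \cite{BGZZ}. The sets $E_i$ below are arbitrary Borel sets, and cubes have sides parallel to the axes.

\begin{lemma}\label{osc}
Let $Z$ be a definable subset of a $C^1$ submanifold, on which $\varphi_0,\dots,\varphi_N$ are definable $C^1$ functions. Suppose that $|d\varphi_0(v)|\le\sum_{i\ge1}|d\varphi_i(v)|$ for all tangent vectors $v$ at points of $Z$. If $\varphi_i(Z)$ has diameter $O(1)$ for each $i\ge1$, then $\varphi_0(Z)$ is covered by $O(1)$ unit intervals.
\end{lemma}

\begin{proof}
Let $\gamma:\varphi_0(Z)\to Z$ be a definable section of $\varphi_0$. Apart from $O(1)$ points, its domain consists of $O(1)$ intervals on which $\gamma$ is $C^1$ and every $\varphi_i\circ\gamma$ is monotone. On such an interval $1\le\sum_{i\ge1}|(\varphi_i\circ\gamma)'|$. Integration shows that its length is $O(1)$.
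\end{proof}

\begin{lemma}\label{open}
Let $D\subset\R^d$ be definable and $0<\eta\le1$. Suppose that $|D\cap I|\le\eta$ for every unit cube $I$. If $E_i\subset\R$ and $|E_i|\le1$, then
\[
|D\cap(E_1\times\dots\times E_d)|\lesssim\eta\log^{d-1}(2/\eta).
\]
\end{lemma}

\begin{proof}
We may assume $\eta<1/2$. If $d=1$, then $D$ consists of $O(1)$ intervals of length at most $\eta$. Let $d\ge2$ and argue by induction.

Since $D$ contains no unit cube, each of its points is within distance $\sqrt d$ of $\partial D$. Decompose $\partial D$ into $C^1$ cells. Let $Z_j$ be the set of points at which every vector $v$ tangent to the cell satisfies $|v_j|\le\sum_{i\ne j}|v_i|$. Each point of $\partial D$ lies in some $Z_j$, as one sees by taking the largest component of a nonzero normal vector. Let $D_j$ be the set of points of $D$ within distance $\sqrt d$ of $Z_j$. By symmetry it suffices to treat $D_d$.

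Let $I'\subset\R^{d-1}$ be a unit cube. By Lemma \ref{osc}, applied to each cell, $D_d\cap(I'\times\R)$ is covered by $O(1)$ unit cubes. Let $\ell(\xi)$ be the length of the fiber of $D_d$ over $\xi\in\R^{d-1}$. It is a sum of boundedly many lengths of intervals, so it is definable. We have shown that $\ell\lesssim1$ and $\int_{I'}\ell\lesssim\eta$.

Put $E'=E_1\times\dots\times E_{d-1}$. The measure to be estimated is at most $\int_{E'}\ell$, and the set $\{\ell\le\eta\}$ contributes at most $\eta$. For $\eta\le\alpha\lesssim1$, the set $D^\alpha=\{\alpha<\ell\le2\alpha\}$ meets each unit cube in measure at most $\min(1,C\eta/\alpha)$. The induction hypothesis gives $\alpha|D^\alpha\cap E'|\lesssim\eta\log^{d-2}(2/\eta)$. We conclude by summing over the $O(\log(2/\eta))$ values $\alpha=2^i\eta$.
\end{proof}

\begin{lemma}\label{box}
Let $U\subset[0,1]^d$ be definable, and let $\rho$ be a definable $C^1$ map from a neighborhood of $U$ to $\R^m$. Let $\delta_1,\dots,\delta_m>0$ and $0<\eta\le1$. Suppose that $|U\cap\rho^{-1}(I_1\times\dots\times I_m)|\le\eta$ for all intervals $I_i$ of length $\delta_i$. Then
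\[
|U\cap\rho^{-1}(E_1\times\dots\times E_m)|\lesssim\eta\log^d(2/\eta)
\]
whenever $|E_i|\le\delta_i$. The constant is independent of the $\delta_i$.
\end{lemma}

\begin{proof}
Replacing $\rho_i$ by $\rho_i/\delta_i$, we may take $\delta_i=1$. Let $\varphi(s)=(\rho(s),s)\in\R^{m+d}$ and $E_{m+1}=\dots=E_{m+d}=[0,1]$. For a set $K$ of $d$ indices let $\varphi_K=(\varphi_i)_{i\in K}$ and $\Delta_K=|\det D\varphi_K|$. As in \cite{NSW}, we use the largest minor to choose coordinates. Since $\max_K\Delta_K\ge1$, the set $U$ is covered by the sets
\[
U_{K,l}=\big\{s\in U:\Delta_K(s)=\max_{\tilde K}\Delta_{\tilde K}(s)\in[2^l,2^{l+1})\big\},\qquad l\ge0 .
\]
On $U_{K,l}$ the fibers of $\varphi_K$ are discrete, so they have $O(1)$ points. With $D=\varphi_K(U_{K,l})$, the change of variables formula shows that $|U_{K,l}\cap\varphi_K^{-1}(E)|$ is comparable to $2^{-l}|D\cap E|$ for every Borel set $E$.

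By Cramer's rule, at points of $U_{K,l}$ each $d\varphi_j$ is a combination of the $d\varphi_i$, $i\in K$, with coefficients in $[-1,1]$. If $I$ is a unit cube, Lemma \ref{osc} therefore shows that $\rho$ maps $U_{K,l}\cap\varphi_K^{-1}(I)$ into $O(1)$ unit cubes. By the hypothesis, $|D\cap I|\lesssim2^l\eta$. We apply Lemma \ref{open} to $D$ and $\prod_{i\in K}E_i$, together with the trivial bound, and get
\[
\big|U_{K,l}\cap\rho^{-1}(E_1\times\dots\times E_m)\big|\lesssim\min\big(2^{-l},\,\eta\log^{d-1}(2/\eta)\big).
\]
Summing over $K$ and $l$ proves the lemma.
\end{proof}

\subsection{Proof of the estimate \eqref{multi}}
For $n\ge2$ let $\mathfrak Af(x,t)$ be the mean of $f$ over the sphere with center $x$ and radius $|t|$. For $n=1$ let $\mathfrak Af(x,t)=f(x-t)$. In both cases
\begin{equation}\label{slice}
\int_S\prod_if_i(x-t_iy^i)\,d\sigma=\int_S\prod_i\mathfrak Af_i\big(x,t_i\rho_i(y)\big)\,d\sigma .
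\end{equation}
For $n\ge2$ this follows from invariance, and it plays the role of the slicing formula of \cite{JL,LS}. For $0\le\vartheta\le1$ set
\[
\mathfrak A_\vartheta f(x)=\sup_{t\ne0}\|\mathfrak Af(x,t\,\cdot)\|_{L^{1/\vartheta}([1,2])}.
\]
These operators were studied in \cite{BCSS}. We need only the bound
\begin{equation}\label{Ath}
\|\mathfrak A_\vartheta f\|_p\lesssim\|f\|_p\qquad\text{if }\ \vartheta>n/p-n+1 .
\end{equation}
This is trivial for $p=\infty$. For $n=1$ it follows from $\mathfrak A_\vartheta f\lesssim M(f^{1/\vartheta})^\vartheta$. For $n\ge2$ write $1/p=\vartheta/q_0+(1-\vartheta)/q_1$ with $q_0>1$ and $q_1>n/(n-1)$. H\"older's inequality gives
\[
\mathfrak A_\vartheta f\lesssim M(f^{p/q_0})^\vartheta\,\mathcal M_s(f^{p/q_1})^{1-\vartheta},
\]
and \eqref{Ath} follows from the bounds for $M$ and $\mathcal M_s$.

Suppose that $(1/p_1,\dots,1/p_m)$ is interior to $\mathcal P(S)$. Then \eqref{test} holds with exponents $\beta_i\ge0$ such that $\beta_i>n/p_i-n+1$. Necessarily $\beta_i\le1$: a part of $S$ of positive measure, on which each $\rho_j$ lies in a dyadic interval, is covered by $O(1/\delta_i)$ of the sets in \eqref{test} with $\delta_j=1$ for $j\ne i$. Choose $0<\epsilon<1/3$ so small that $\vartheta_i:=(1-3\epsilon)\beta_i>n/p_i-n+1$ for all $i$.

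We cover $S$ by finitely many analytic charts and work in one of them. Thus $S$ is replaced by a definable set $U\subset[0,1]^d$, and $\sigma$ by Lebesgue measure. Splitting according to signs, we may suppose that every $\rho_i$ is positive; the other signs are treated identically. For $\mathbf j\in\mathbb Z^m$ let
\[
U_{\mathbf j}=\{s\in U:1\le2^{j_i}\rho_i(s)<2,\ 1\le i\le m\}.
\]
Each $\rho_i^2$ is bounded, analytic and not identically zero, so its sublevel sets have power decay. Hence, for some $c>0$,
\begin{equation}\label{mass}
|U_{\mathbf j}|\lesssim2^{-c|\mathbf j|}.
\end{equation}

Let $E_i\subset[1,2]$ with $|E_i|\le\delta_i\le1$. By \eqref{test}, Lemma \ref{box} applies to the map $(2^{j_i}\rho_i)_i$ on $U_{\mathbf j}$, with $\eta=\min(|U_{\mathbf j}|,C\prod_i\delta_i^{\beta_i})$. Its constant is independent of $\mathbf j$, and $\eta\log^d(2/\eta)\lesssim\eta^{1-\epsilon}$. Therefore
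\[
\big|\{s\in U_{\mathbf j}:2^{j_i}\rho_i(s)\in E_i\text{ for all }i\}\big|\lesssim|U_{\mathbf j}|^\epsilon\prod_i\delta_i^{(1-2\epsilon)\beta_i}.
\]
It follows that, for continuous $F_i\ge0$ on $[1,2]$,
\begin{equation}\label{BL}
\int_{U_{\mathbf j}}\prod_iF_i(2^{j_i}\rho_i(s))\,ds\lesssim|U_{\mathbf j}|^\epsilon\prod_i\|F_i\|_{L^{1/\vartheta_i}([1,2])}.
\end{equation}
To see this, normalize the norms to be $1$ and bound the factors with $\beta_i=0$ by $1$. For the other factors write $F_i=\int_0^\infty\chi_{\{F_i>\alpha\}}\,d\alpha$ and use $|\{F_i>\alpha\}|\le\min(1,\alpha^{-1/\vartheta_i})$. The resulting integrals converge because $(1-2\epsilon)\beta_i>\vartheta_i$.

As usual we may assume that the $f_i$ are continuous. Apply \eqref{BL} to $F_i(\tau)=\mathfrak Af_i(x,2^{-j_i}t_i\tau)$ and sum over $\mathbf j$ using \eqref{mass}. In view of \eqref{slice}, we arrive at the pointwise inequality
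\[
\mathfrak M^S_m(\mathbf f)(x)\lesssim\prod_{i=1}^m\mathfrak A_{\vartheta_i}f_i(x).
\]
H\"older's inequality and \eqref{Ath} now give \eqref{multi}.

\subsection{Sharpness of Theorem \ref{thm2}}
Assume \eqref{multi}, and let $c_i,\delta_i$ be as in \eqref{test}. Denote by $\Sigma$ the set on the left side of \eqref{test}.

If $n\ge2$, we may suppose that $c_i>0$, since otherwise $\sigma(\Sigma)=0$. Take $f_i=\chi_{B(0,5\delta_i)}$, and for $1\le|x|\le2$ choose $t_i=|x|/c_i$. On $\Sigma$ the radius $t_i\rho_i$ differs from $|x|$ by at most $2\delta_i$. Hence $\mathfrak Af_i(x,t_i\rho_i)\gtrsim\delta_i^{n-1}$.

If $n=1$, let $b_i=0$ when $c_i>0$ and $b_i=3$ when $c_i<0$. Take $f_i=\chi_{B(b_i,5\delta_i)}$, and for $x\in[1,2]$ choose $t_i=(x-b_i)/c_i>0$. Then $f_i(x-t_i\rho_i)=1$ on $\Sigma$.

In both cases \eqref{slice} and \eqref{multi} yield
\[
\sigma(\Sigma)\lesssim\prod_i\delta_i^{\,n/p_i-n+1}.
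\]
When an exponent is negative we replace the corresponding $\delta_i$ by $1$, which only enlarges $\Sigma$. This gives \eqref{test} with $x_i=1/p_i$, and completes the proof of Theorem \ref{thm2}. \qed

\begin{rem}\label{rem2}
Analyticity was used only through \eqref{mass} and the properties of definable sets listed above. The latter hold in every o-minimal expansion of the real field, in particular in $\R_{\mathrm{an},\exp}$ (see \cite{DM}). The surfaces $\sum_j|y^j|^{a_j}=1$ with real $a_j\ge1$ are covered by finitely many Lipschitz graphs definable in that structure. These graphs are $C^1$ off a null set, and they satisfy \eqref{mass}. So Theorem \ref{thm2} holds for these surfaces too.
\end{rem}

\end{document}
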